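\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Commutative $2$-cocycles and the standard identity]
{Commutative $2$-cocycles and the standard identity of degree $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Dzhumadil'daev and Zusmanovich
that the simple Lie algebras with a nonzero commutative $2$-cocycle are exactly
those satisfying the standard identity of degree $5$. The cocycle is given by an
explicit formula, and no structure theory is used.
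\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a Lie algebra over a field $K$. A symmetric bilinear form $\varphi$ on $L$
is called a \textit{commutative $2$-cocycle} if
\begin{equation}\label{cocycle}
\varphi([x,y],z) + \varphi([y,z],x) + \varphi([z,x],y) = 0
\end{equation}
for all $x,y,z\in L$. Such forms arose in the study of algebras with skew-symmetric
identities of degree $3$ (\cite{alia}, \cite{DB}), and later led to the notion of an
anti-pre-Lie algebra (\cite{LB}). Dzhumadil'daev and Zusmanovich
\cite[Theorem 2.3]{DZ} proved that, in characteristic $\ne 2,3$, a simple Lie algebra
of any dimension carries a nonzero form of this kind precisely when it satisfies the
standard identity of degree $5$.

Each half of their proof rests on a substantial outside result. To get the identity,
they turn the cocycle into an antiderivation and apply Filippov's work on
$\delta$-derivations (\cite{F1}, \cite{F2}), as extended to modules in
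\cite[Lemma 4.4]{Z}. To get the cocycle, they apply Razmyslov's structure theory of
simple Lie algebras satisfying the identity (\cite{R1}, \cite[Proposition 46.1]{R2}),
which supplies a subalgebra of codimension $1$ over an extension of the centroid.

We know of no other proof of the full statement, but special cases have been treated
directly. Root space proofs for finite-dimensional classical algebras are given in
\cite[Theorem 1.1]{DB} and, over the complex field, in \cite{JLP}. Bai, Dotsenko, Liu
and Wang \cite{BDLW} verify by a computation that, in characteristic zero, the
commutator of an anti-pre-Lie algebra satisfies the standard identity of degree $5$.
By \cite{LB}, this covers nondegenerate cocycles on finite-dimensional algebras.

The proof given here uses none of these results. Its main point is that
$$
(x,y) \mapsto \ad x \, \ad y + \ad y \, \ad x
$$
becomes a commutative $2$-cocycle once it is taken modulo $\frac12$-derivations,
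provided the standard identity holds. If this cocycle vanished, the kernel of every
$(\ad x)^2$ would be an ideal, and this is impossible in a simple algebra. The
opposite implication follows from a few substitutions in (\ref{cocycle}).

Two ingredients are borrowed. One is the encoding of alternating sums by powers of an
odd element. It goes back to Rosset's proof of the Amitsur--Levitzki theorem
\cite{Ro}, and was applied to vector fields by Dzhumadil'daev \cite{D}. The other is
Lemma \ref{half}, for which we claim no novelty: the operators occurring there are
basic to Razmyslov's theory, and, to the best of our recollection, the property we
need is noted in Filippov's papers on $\delta$-derivations. We prove it in full.

In \S\ref{sec-kernel} we pass from a cocycle to the identity, and in
\S\ref{sec-explicit} from the identity to a cocycle. The theorem is deduced in
\S\ref{sec-simple}. The last section, which is not needed for the theorem, records
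what the same computations give for algebras that are not simple.

\section*{Notation and conventions}

The characteristic of $K$ is different from $2$ and $3$ unless stated otherwise.
Algebras may be infinite-dimensional, and simple algebras are nonabelian. For elements
$x,y,z,a,b$ of $L$, the capital letters $X,Y,Z,A,B$ stand for their adjoint operators.
Put
$$
S_n(x_1,\dots,x_n) = \sum_{\sigma} \sgn(\sigma) \,
\ad x_{\sigma(1)} \cdots \ad x_{\sigma(n)} ,
$$
where $\sigma$ runs over all permutations of $1,\dots,n$. The
\textit{standard identity of degree $5$} is $S_4(x_1,x_2,x_3,x_4)\,y = 0$. This agrees
with the left-normed form used in \cite{DZ}, since reversing four letters is an even
permutation. Let $s_4(L)$ be the span of all elements $S_4(x_1,x_2,x_3,x_4)\,y$. It is
an ideal, because the expression is multilinear and adjoint operators are derivations.

Let $G$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$ (we need only $n=3$ and
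$n=4$). The bracket $[x\otimes g, y\otimes h] = [x,y]\otimes gh$ makes $L\otimes G$ a
Lie superalgebra, in which $L = L\otimes 1$ is even. The parity of a homogeneous
element $u$ is denoted by $|u|$. Given $x_1,\dots,x_n\in L$, put
$$
\theta = \sum_i x_i\otimes\xi_i, \qquad
e = \tfrac12[\theta,\theta] = \sum_{i<j} [x_i,x_j]\otimes\xi_i\xi_j, \qquad
D = \ad\theta .
$$
Thus $\theta$ is odd, $e$ is even, and $D\theta = 2e$. The Jacobi identity gives
\begin{equation}\label{rules}
D[u,v] = [Du,v] + (-1)^{|u|}[u,Dv], \qquad D^2 = \ad e, \qquad De = 0 .
\end{equation}
In particular, $D^2$ is an ordinary derivation. As the $\xi_i$ anticommute, for
$y\in L$ we have
\begin{equation}\label{power}
D^n y = S_n(x_1,\dots,x_n)\,y \otimes \xi_1\cdots\xi_n .
\end{equation}

\section{The kernel of a commutative $2$-cocycle}\label{sec-kernel}

\begin{proposition}\label{kernel}
Every commutative $2$-cocycle $\varphi$ on a Lie algebra $L$ satisfies
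$\varphi(s_4(L),L) = 0$.
\end{proposition}

\begin{proof}
Take $n=4$, and extend $\varphi$ to $L\otimes G$ by
$\varphi(x\otimes g, y\otimes h) = \varphi(x,y)\,gh$. By (\ref{power}), we have to show
that $\varphi(D^4y,z) = 0$ for $y,z\in L$.

For homogeneous $w,u,v\in L\otimes G$, equation (\ref{cocycle}) takes the form
$$
\varphi([w,u],v) - (-1)^{|w||u|}\varphi(u,[w,v]) = -\varphi(w,[u,v]) ,
$$
as one sees on decomposable tensors. Write $\varepsilon = (-1)^{|u|}$. The choices
$w=\theta$ and $w=e$ give
\begin{align}
\varphi(Du,v) - \varepsilon\varphi(u,Dv) &= -\varphi(\theta,[u,v]) , \label{one} \\
\varphi(D^2u,v) - \varphi(u,D^2v) &= -\varphi(e,[u,v]) . \label{two}
\end{align}
Put $u=\theta$ in these two equations. Since $D\theta = 2e$ and $D^2\theta = 0$, we get
\begin{equation}\label{theta}
\varphi(\theta,Dv) = -\varphi(e,v), \qquad \varphi(\theta,D^2v) = \varphi(e,Dv) .
\end{equation}
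Replacing $v$ by $Dv$ in the first equality and comparing with the second, we find
\begin{equation}\label{closed}
\varphi(e,Dv) = 0 .
\end{equation}
Next, add (\ref{one}) for the pair $(Du,v)$ to $\varepsilon$ times (\ref{one}) for the
pair $(u,Dv)$. By (\ref{rules}) and (\ref{theta}), the result is
$$
\varphi(D^2u,v) - \varphi(u,D^2v) + 2\varepsilon\varphi(Du,Dv)
= -\varphi(\theta,D[u,v]) = \varphi(e,[u,v]) .
$$
Subtracting (\ref{two}) leaves
\begin{equation}\label{DD}
\varphi(Du,Dv) = \varepsilon\varphi(e,[u,v]) .
\end{equation}

Now let $y,z\in L$ and $c = \varphi(e,[Dy,Dz])$. Equation (\ref{closed}) with
$v = [Dy,z]$ and with $v = [y,Dz]$ gives
$$
\varphi(e,[D^2y,z]) = c, \qquad \varphi(e,[y,D^2z]) = -c .
$$
Hence, by (\ref{DD}),
$$
\varphi(D^3y,Dz) = c, \qquad \varphi(D^2y,D^2z) = -c, \qquad \varphi(Dy,D^3z) = -c .
$$
Equation (\ref{two}) for the pair $(Dy,Dz)$ now reads $2c = -c$, so $c=0$. The same
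equation for the pair $(D^2y,z)$ gives
$\varphi(D^4y,z) = \varphi(D^2y,D^2z) - c = -2c = 0$.
\end{proof}

We note that (\ref{closed}) is the counterpart, for forms, of an identity known in
transposed Poisson algebras (\cite{BBGW}).

\section{An explicit cocycle}\label{sec-explicit}

\begin{definition}
A linear map $T: L\to L$ is a \textit{$\frac12$-derivation} if
$$
2T[y,z] = [Ty,z] + [y,Tz]
$$
for all $y,z\in L$. These maps form a subspace of $\End(L)$, which we denote by
$\Delta$.
\end{definition}

\begin{lemma}\label{half}
If $L$ satisfies the standard identity of degree $5$, then
$S_3(x_1,x_2,x_3)\in\Delta$ for all $x_1,x_2,x_3\in L$.
\end{lemma}

\begin{proof}
Take $n=3$. For $y,z\in L$, put $b_i = [D^{3-i}y, D^i z]$, where $0\le i\le 3$. By
(\ref{rules}),
$$
D[y,D^2z] = b_2 + b_3, \qquad D^2[y,Dz] = b_1 + b_3, \qquad
D^3[y,z] = b_0 + b_1 + b_2 + b_3 .
$$
Grouping the terms of $S_4(y,x_1,x_2,x_3)\,z = 0$ by the position of $y$, we obtain
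$$
0 = [y,D^3z] - D[y,D^2z] + D^2[y,Dz] - D^3[y,z] = -b_0 - 2b_2 .
$$
Interchanging $y$ and $z$ gives $b_3 + 2b_1 = 0$. Therefore
$2D^3[y,z] = b_0 + b_3$, which by (\ref{power}) is the assertion.
\end{proof}

\begin{lemma}\label{construction}
Let $L$ satisfy the standard identity of degree $5$, and let $\lambda$ be a linear
form on $\End(L)$ vanishing on $\Delta$. Then
\begin{equation}\label{formula}
\varphi(x,y) = \lambda(XY + YX)
\end{equation}
is a commutative $2$-cocycle.
\end{lemma}

\begin{proof}
The form is symmetric. The cyclic sums of $[X,Y]Z$ and of $Z[X,Y]$ are both equal to
$S_3(x,y,z)$. So the left side of (\ref{cocycle}) is $2\lambda(S_3(x,y,z))$, which is
zero by Lemma \ref{half}.
\end{proof}

A similar symmetrization is used in \cite{JLP} to obtain commutative $2$-cocycles from
$\delta$-derivations with $\delta\ne 0,1$.

\begin{lemma}\label{degenerate}
If a Lie algebra $L$ satisfies the standard identity of degree $5$ and has no nonzero
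commutative $2$-cocycles, then
\begin{equation}\label{four}
X^2A = -4AX^2
\end{equation}
for all $x,a\in L$.
\end{lemma}

\begin{proof}
By Lemma \ref{construction}, $\lambda(X^2) = 0$ for every linear form $\lambda$
vanishing on $\Delta$, so $X^2\in\Delta$. In terms of operators, this says that
$2X^2A = [X,[X,A]] + AX^2$, that is,
\begin{equation}\label{square}
X^2A + 2XAX - 2AX^2 = 0 .
\end{equation}
Setting $a=x$, we get $X^3 = 0$ for every $x\in L$. Hence
$(X+A)^3 - (X-A)^3 - 2A^3 = 0$, that is,
$$
2X^2A + 2XAX + 2AX^2 = 0 .
$$
Subtracting (\ref{square}) gives (\ref{four}).
\end{proof}

\section{Simple Lie algebras}\label{sec-simple}

\begin{theorem}[Dzhumadil'daev--Zusmanovich]\label{main}
For a simple Lie algebra $L$ over a field of characteristic $\ne 2,3$, the following
are equivalent:
\begin{enumerate}
\item[(i)] there is a nonzero commutative $2$-cocycle on $L$;
\item[(ii)] the standard identity of degree $5$ holds in $L$.
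\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). By Proposition \ref{kernel}, the ideal $s_4(L)$ is different
from $L$, so it is zero.

(ii) $\Rightarrow$ (i). Suppose there is no nonzero cocycle, and let $x\ne 0$. By
(\ref{four}), $\Ker X^2$ is an ideal. It contains $x$, so $X^2 = 0$. As this holds for
every $x$, linearization gives $XA = -AX$. Then $\Ker X$ is an ideal containing $x$,
so $X=0$. Thus $L$ is abelian, a contradiction.
\end{proof}

The proof shows that the cocycle in (i) can be taken in the form (\ref{formula}).
A suitable $\lambda$ is $T\mapsto \mu(2T[a,b] - [Ta,b] - [a,Tb])$, for some $a,b\in L$
and $\mu\in L^*$.

Division by $3$ occurred only once, when we concluded that $c=0$ in Proposition
\ref{kernel}. So (ii) implies (i) in characteristic $3$ as well. The converse fails
there. As observed in \cite{alia}, symmetric invariant forms then satisfy
(\ref{cocycle}). This applies to the trace form of the simple algebra $sl(7)$, while
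for matrix units we have $S_4(E_{12},E_{23},E_{34},E_{45})\,E_{56} = E_{16}$.

\section{Arbitrary Lie algebras}

Outside characteristic $5$, the assumption of simplicity can be removed. The
``only if'' part of the next statement is \cite[Lemma 2.1]{DZ}.

\begin{theorem}
Suppose that the characteristic of $K$ is different from $2$, $3$ and $5$. A Lie
algebra $L$ has a nonzero commutative $2$-cocycle if and only if $s_4(L)\ne L$.
\end{theorem}

\begin{proof}
The ``only if'' part follows from Proposition \ref{kernel}. For the converse, note that
cocycles lift from quotients, so we may assume that $L\ne 0$ and $s_4(L) = 0$. Suppose
that $L$ has no nonzero cocycle. Then $[L,L] = L$, since $\mu(x)\mu(y)$ is a cocycle
for every $\mu\in L^*$ vanishing on $[L,L]$.

Applying (\ref{four}) first to the element $[a,b]$, and then to $a$ and $b$ in turn,
we get
$$
-4[A,B]X^2 = X^2[A,B] = 16[A,B]X^2 .
$$
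As $20\ne 0$, it follows that $X^2[A,B] = 0$. Hence $X^2$ vanishes on
$[[L,L],L] = L$. The expression $[x,[y,z]]$ is therefore alternating, and the Jacobi
identity reads $3[x,[y,z]] = 0$. So $L = [L,[L,L]] = 0$, a contradiction.
\end{proof}

Finally, Proposition \ref{kernel} recovers, in any characteristic $\ne 2,3$, the
result on antiderivations on which the proof in \cite{DZ} was based.

\begin{corollary}[{cf.\ \cite[Lemma 4.4]{Z}}]\label{anti}
Let $M$ be an $L$-module, and let $d: L\to M$ be a linear map such that
$d([x,y]) = y\cdot d(x) - x\cdot d(y)$ for all $x,y\in L$. Then $d(s_4(L)) = 0$.
\end{corollary}

\begin{proof}
On the semidirect sum of $L$ and the abelian ideal $M^*$, consider the symmetric form
$\varphi(x+\alpha, y+\beta) = \alpha(d(y)) + \beta(d(x))$. For two arguments in $L$ and
one in $M^*$, equation (\ref{cocycle}) is the condition imposed on $d$. For all other
choices of arguments from $L\cup M^*$, each of its terms is zero. So $\varphi$ is a
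commutative $2$-cocycle, and Proposition \ref{kernel} gives
$\alpha(d(s_4(L))) = 0$ for all $\alpha\in M^*$.
\end{proof}

An anti-pre-Lie algebra is a Lie-admissible algebra with product $\circ$ such that
$x\cdot y = -x\circ y$ is a representation of its commutator Lie algebra. Taking the
identity map for $d$ in Corollary \ref{anti}, we recover the result of \cite{BDLW} that
this Lie algebra satisfies the standard identity of degree $5$.

\end{document}
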